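\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Fully nonlinear equations of odd order on tori]{Local well-posedness and parabolic smoothing for fully nonlinear equations of odd order on tori: a sharp criterion in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\p_t u=F((\p_x^\alpha u)_{|\alpha|\le m},x,t)$ on $\T^d$, where $d\geq 1$, $m\geq 3$ is odd, and $F$ is an arbitrary smooth function. The dispersion may vanish or change sign. To a datum we attach a number $\kappa_s$, the least average of an explicit function over the invariant measures of the bicharacteristic flow. We prove that the problem is uniformly solvable near the datum in $H^s$, with the parabolic gain of $(m-1)/2$ derivatives, if and only if $\kappa_s>0$. Outside a meagre set, data with $\kappa_s<0$ have no solution. Positivity of $\kappa_\sigma$ for other values of $\sigma$ gives uniqueness, continuous dependence and further smoothing, and the smoothing can stop at a finite order. For $d\ge 2$ we show that solvability in both directions of time fails when the characteristic cone moves with the unknown, and we classify the translation invariant semilinear third-order equations with non-degenerate dispersion for which it holds. The proofs rely upon a gauge transformation in phase space and upon semiclassical measures.
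\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge1$ and $m=2r+1$, with $r\ge1$ an integer. This paper deals with the Cauchy problem on $\T^d:=(\R/2\pi\Z)^d$
\begin{equation}\label{Eq}
\p_t u=F(\vec u,x,t),\qquad u(0)=\phi .
\end{equation}
The unknown is real, $\vec u:=(\p_x^\alpha u)_{|\alpha|\le m}$, and $F=F(\vec\omega,x,t)$ is a real $\mathcal C^\infty$ function. Nothing else is assumed about $F$.

Most of what is known concerns $d=1$ and a leading coefficient that does not vanish. On the line, third-order equations were treated in \cite{CKS,Akh,AAW}. On the circle, Ambrose and Wright \cite{AW} showed that dispersion can compensate for localized anti-diffusion. Tsugawa \cite{Tsu} divided semilinear fifth-order equations into a dispersive and a parabolic type. Roy \cite{Roy}, whose paper is our starting point, did so for \eqref{Eq} with $d=1$ and $m=3$, in $H^s$ with $s>19/2$, assuming that $\p_{\omega_3}F$ has no zero. If a certain average is positive, he obtains well-posedness and $\mathcal C^\infty$ smoothing forward in time. If it vanishes identically, he obtains well-posedness in both directions. For semilinear Schr\"odinger equations in one dimension, sharp criteria are due to Kondo and Okamoto \cite{KO1,KO2}.

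When the dispersion degenerates, there are ill-posedness results for particular families of equations \cite{ASWY,JO} and existence results in adapted weighted spaces \cite{GHM}. On higher-dimensional tori, Chihara \cite{Chi} characterized $L^2$ well-posedness for a class of linear third-order equations on $\T^2$, and there is a theory of Hamiltonian quasilinear Schr\"odinger equations (see \cite{Ian} and its references). We know of no earlier criterion for general equations \eqref{Eq} in either situation. We give one that covers both.

Throughout the paper
\[
s>\tfrac d2+m+2 .
\]
A \emph{solution} on a compact interval $I$ is a function $u\in L^\infty(I,H^s)$ such that $u(t_2)-u(t_1)=\int_{t_1}^{t_2}F(\vec u(t),\cdot,t)\,dt$ for all $t_1,t_2\in I$. Diffusive behavior is measured in the energy space of a parabolic equation of order $2r$,
\[
X^\sigma(I):=\mathcal C(I,H^\sigma)\cap L^2(I,H^{\sigma+r}),\qquad
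\|u\|_{X^\sigma}^2:=\|u\|_{L^\infty H^\sigma}^2+\|u\|^2_{L^2H^{\sigma+r}} .
\]

We need some definitions. Given real functions $a=(a_\alpha)_{|\alpha|\le m}$ in $\mathcal C^2(\T^d)$, let
\begin{equation}\label{Symbols}
p:=(-1)^{r+1}\sum_{|\alpha|=m}a_\alpha\xi^\alpha,\quad
q:=(-1)^{r+1}\sum_{|\alpha|=m-1}a_\alpha\xi^\alpha,\quad
b:=q-\frac12\sum_j\p_{x_j}\p_{\xi_j}p .
\end{equation}
After a change of time, the Hamilton field $H_p:=\p_\xi p\cdot\p_x-\p_xp\cdot\p_\xi$ induces a $\mathcal C^1$ vector field $V$ on the compact manifold $\Sigma:=\T^d\times S^{d-1}$. Its flow $\Phi_\tau$ is given by
\begin{equation}\label{Flow}
\dot x=\p_\xi p(x,\theta),\qquad \dot\theta=-\p_xp(x,\theta)+\big(\theta\cdot\p_xp(x,\theta)\big)\theta .
\end{equation}
For $\sigma\in\R$ we define
\begin{equation}\label{Kappa}
g_\sigma(x,\theta):=b(x,\theta)+\sigma\,\theta\cdot\p_xp(x,\theta),\qquad
\kappa_\sigma(a):=\min_\mu\int_\Sigma g_\sigma\,d\mu ,
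\end{equation}
where $\mu$ runs over the $\Phi_\tau$-invariant probability measures on $\Sigma$. The function $\sigma\mapsto\kappa_\sigma(a)$ is concave, being a minimum of affine functions. For $\phi\in\mathcal C^{m+2}$ we set
\[
a[\phi,t]:=\big(\p_{\omega_\alpha}F(\vec\phi,\cdot,t)\big)_{|\alpha|\le m},\qquad
\kappa_\sigma(\phi,t):=\kappa_\sigma(a[\phi,t]),\qquad \kappa_\sigma(\phi):=\kappa_\sigma(\phi,0).
\]

Here are three examples.

\emph{The non-degenerate case on the circle.} If $d=1$ and $m=3$, then $V=3a_3\p_x$ and $g_\sigma=a_2+(\sigma-\frac32)a_3'$. If $a_3$ has no zero, the invariant measure on $\T$ is proportional to $dx/|a_3|$. Hence
\[
\kappa_\sigma=\int_\T\frac{a_2}{|a_3|}\,dx\Big/\int_\T\frac{dx}{|a_3|}.
\]
This does not depend on $\sigma$, and it has the sign of the function $Q$ of \cite{Roy}.

\emph{The degenerate case on the circle.} If $a_3$ has zeros, every point between two zeros is wandering. The invariant measures are those carried by the zeros, so
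\begin{equation}\label{Degenerate}
\kappa_\sigma=\min\big\{a_2(x)+(\sigma-\tfrac32)a_3'(x):\ a_3(x)=0\big\}.
\end{equation}
The values of $a_2$ at other points, however negative, play no role.

\emph{An equation of Zakharov--Kuznetsov type.} For $\p_tu=\p_{x_1}\Delta u+u\Delta u$ on $\T^2$, $\kappa_\sigma(\phi)$ is the least mean value of $\phi$ along a line that makes an angle of at most $\pi/6$ with the $x_1$-axis. It equals $1$ for $\phi=1+c\cos x_1$, and $1-|c|$ for $\phi=1+c\cos x_2$.

Our first theorem says that $\kappa_s>0$ makes the equation diffusive.

\begin{thm}\label{Thm:Suff}
Let $\phi\in H^s$ satisfy $\kappa_s(\phi)>0$. There are $T,M>0$ and a neighborhood $\mathcal U$ of $\phi$ in $H^s$ with the following properties.
\begin{enumerate}
\item (Local existence) Every datum in $\mathcal U$ has a solution $u$ on $[0,T]$ with $\|u\|_{X^s([0,T])}\le M$ and $\kappa_s(u(t),t)>0$ for all $t$.
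\item (Parabolic smoothing) If $\sigma>s$, $t_0\in(0,T]$ and $\kappa_\sigma(u(t_0),t_0)>0$, then $u\in X^\sigma(J)$ for some neighborhood $J$ of $t_0$ in $[0,T]$. If this condition holds for all such $\sigma$ and $t_0$, then $u\in\mathcal C^\infty((0,T]\times\T^d)$.
\item (Uniqueness and continuous dependence) If also $\kappa_{s-r}(\phi)>0$, then $u$ is the only solution with its datum on each interval $[0,T']\subset[0,T]$, and the map $u(0)\mapsto u$ is continuous from $\mathcal U$ to $X^s([0,T])$.
\end{enumerate}
\end{thm}

\begin{rem}
The extra hypotheses in (2) and (3) cannot be dropped. The Appendix contains a solution that lies in $X^\sigma$ exactly when $\kappa_\sigma>0$. It also contains an equation with $\kappa_{s-r}<0<\kappa_s$ for which uniqueness fails in $\mathcal C([0,T],H^s)$. In the setting of \cite{Roy} both hypotheses are automatic, and the theorem applies for $s>11/2$.
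\end{rem}

Our second theorem is the converse.

\begin{thm}\label{Thm:Nec}
The following hold.
\begin{enumerate}
\item (Necessity) Let $\phi\in H^s$ and $T,M>0$. Assume that every datum in an $H^s$-neighborhood of $\phi$ has a solution on $[0,T]$ with $\|u\|_{L^\infty H^s}\le M$. Then $\kappa_s(\phi)\ge0$. If these solutions also satisfy $\|u\|_{L^2H^{s+r}}\le M$, then $\kappa_s(\phi)>0$.
\item (Non-existence) There is a meagre set $\mathcal N\subset H^s$ with the following property. A datum $\phi\notin\mathcal N$ has a solution in $X^s([0,T])$ for some $T>0$ if and only if $\kappa_s(\phi)>0$. If $\phi\notin\mathcal N$ and $\kappa_s(\phi)<0$, it has no solution on any interval $[0,T]$.
\end{enumerate}
\end{thm}

\begin{rem}\label{Rem:Visc}
Adding $-\gamma(-\Delta)^ru$ to $F$ adds $\gamma$ to $\kappa_s$. Thus $-\kappa_s(\phi)$ is the exact threshold of viscosity for uniform solvability near $\phi$ in $H^s$. The function $\kappa_s$ is lower semicontinuous on $H^s$ (apply Lemma \ref{Lem:Gauge} for each $\gamma$). Its level sets are therefore disjoint Borel sets, and at most countably many of them are non-meagre. So for all but countably many $\gamma$, a generic datum has a solution of the modified equation forward in time if and only if $\kappa_s(\phi)+\gamma>0$.
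\end{rem}

The first part of the next corollary extends the non-existence result of \cite{Roy}. The second part shows that the non-degeneracy assumed there is generically necessary for the Rosenau--Hyman equation.

\begin{cor}\label{Cor}
\begin{enumerate}
\item Let $\sigma>s$ and $\phi\in H^s\setminus H^\sigma$. If $\kappa_{s-r}(\phi)>0$ and $\kappa_\sigma(\phi)>0$, then \eqref{Eq} has no solution on any interval $[-T,0]$.
\item Consider $\p_tu=\p_x(u^2)+\p_x^3(u^2)$ on $\T$, with $s>19/2$. Outside a meagre subset of $H^s$, a datum has a solution on some interval $[0,T]$ if and only if it has no zero.
\end{enumerate}
\end{cor}

We turn to dispersive behavior, that is, solvability in both directions of time. Reversing time changes the signs of $V$ and $g_s$ and preserves the invariant measures. By Theorem \ref{Thm:Nec}, a generic datum with a solution on some interval $[-T,T]$ satisfies
\begin{equation}\label{TwoSided}
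\int_\Sigma g_s\,d\mu=0\quad\text{for every invariant measure }\mu .
\end{equation}
For $d\geq2$ this is very restrictive. One reason is that an odd symbol has real zeros, even if the dispersion is non-degenerate in the sense that $\p_\xi p\ne0$ for $\xi\neq0$.

\begin{thm}\label{Thm:Disp}
Let $d\ge2$, and let $F$ be independent of $x$ and $t$.
\begin{enumerate}
\item (Moving characteristic cone) Let $p_c(\xi)$ be the symbol $p$ of the constant datum $c$. Assume that $p_c(\xi)=0\ne\p_cp_c(\xi)$ for some $c\in\R$ and $\xi\ne0$. Then there are functions $\phi$, arbitrarily close to $c$ in $\mathcal C^\infty$, with the following property. For some $\mathcal C^{m+2}$-neighborhood $\mathcal O$ of $\phi$ and all large $s$, the data in $\mathcal O\cap H^s$ that have a solution in at least one direction of time form a meagre subset of $H^s$.
\item (Classification of semilinear equations) Let $F=p(\p_x)u+N(u,\nabla u,\nabla^2u)$, where $p$ is a real cubic form with $\nabla p(\xi)\ne0$ for $\xi\ne0$. Every datum in $H^s$ has a solution on some interval $[-T,T]$ if and only if
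\begin{equation}\label{Form}
N=\lambda(u)\sum_{j}\p_{x_j}u\,(\p_{\xi_j}p)(\p_x)u+N_0(u,\nabla u)
\end{equation}
with $\lambda$ and $N_0$ smooth. In that case a change of unknown $v=\Theta(u)$ turns the equation into $\p_tv=p(\p_x)v+N_1(v,\nabla v)$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (1) applies to $\p_tu=\Delta(\p_{x_1}u+u\,\p_{x_2}u)+\gamma\Delta u$ for every $\gamma$, although the dispersion of this equation never degenerates. Part (2) is false for $d=1$, since $\p_tu=\p_x^3u+(\p_x^2u)^2$ is well-posed in both directions by \cite{Roy}. For general $F$ we do not decide whether solutions exist in $L^\infty H^s$, without the parabolic gain, when $\kappa_s=0$.
\end{rem}

We now explain the proofs and where their ingredients come from. A wave packet of frequency $\Lambda\gg1$ follows \eqref{Flow} on the time scale $\Lambda^{-2r}$. Its amplitude decays at the rate $b$ and its frequency at the rate $\theta\cdot\p_xp$, so its $H^\sigma$ norm decays at the rate $g_\sigma$. It travels along an arbitrarily long orbit before the low frequencies of $u$ have changed. This is why only ergodic averages computed from the datum matter.

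The gauge of \cite{Roy} is a function of $x$, depending on the solution, that solves an ordinary differential equation exactly. If $d\ge2$, or if $a_3$ vanishes, the corresponding equation has no smooth solution in general. We only solve the inequality $g_\sigma-V\psi>0$ on $\Sigma$. It is stable under perturbations, so one gauge serves all nearby solutions at all small times. Pseudodifferential gauges for dispersive equations go back to Doi \cite{Doi}, and the averaging that produces $\psi$ was used by Sj\"ostrand \cite{Sjo} for damped waves.

For the converse we follow wave packets by semiclassical measures, as Lebeau \cite{Leb} did for damped waves. Aloui \cite{Alo} related smoothing to geometric control for linear Schr\"odinger equations with non-negative damping. The competition between amplitude and frequency near a degeneracy is the mechanism of \cite{ASWY,JO}. Existence on an open set of data is shown to force a structural condition in \cite{KO2}. The thresholds in \eqref{Degenerate} are analogous to those of radial point estimates \cite{Mel}, and the attractors behind Theorem \ref{Thm:Disp}(1) resemble those of internal waves \cite{CS}.

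Sections \ref{Sec:Not} to \ref{Sec:Diff} contain the estimates. Sections \ref{Sec:Suff} to \ref{Sec:Disp} contain the proofs of the results above, except for the lemma on wave packets, which is proved in Section \ref{Sec:Packet}.

\section{Notation}\label{Sec:Not}

We write $\|v\|_\sigma:=\|\langle D\rangle^\sigma v\|_{L^2}$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. A constant $C_K$ depends on $K$ and may change from line to line. Time always ranges over a bounded set. We fix $\rho\in(2,3)$ with $\rho<s-m-\frac d2$. Then $H^s\subset\mathcal C^{m+\rho}$ and $H^{s-1}\subset\mathcal C^{m+1}$.

An operator has \emph{order} $\nu$ if it is bounded from $H^{\sigma+\nu}$ to $H^\sigma$ for all $\sigma\in\R$. Let $\Gamma^\nu_j$ be the space of symbols $w(x,\xi)$ such that
\[
\|\p_\xi^\beta w(\cdot,\xi)\|_{W^{j,\infty}}\le C_\beta|\xi|^{\nu-|\beta|}\quad\text{for all $\beta$ and all $|\xi|\ge1$},
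\]
and let $\Gamma_\infty^\nu:=\bigcap_j\Gamma_j^\nu$. With the usual radial Littlewood--Paley operators $\Delta_n$ and $S_n$, acting in $x$, we put $T_w:=\sum_{n\ge3}(S_{n-3}w)(x,D)\Delta_n$. If $w$ depends only on $x$, this is the paraproduct.

We recall two lemmas. The first is the symbolic calculus; see \cite{Bony} and \cite[Chapters 5 and 6]{Met}.

\begin{lem}\label{Lem:Calc}
The following statements hold uniformly on bounded sets of symbols.
\begin{enumerate}
\item If $w\in\Gamma_0^\nu$, then $T_w$ has order $\nu$. If $w\in\Gamma^\nu_\infty$, then $T_w$ is the pseudodifferential operator with symbol $w$, up to a smoothing operator.
\item Let $j\in\{1,2\}$, $w\in\Gamma_j^\nu$ and $w'\in\Gamma_j^{\nu'}$. The operators
\[
T_wT_{w'}-\sum_{|\beta|<j}(-i)^{|\beta|}T_{\p_\xi^\beta w\,\p_x^\beta w'}
\quad\text{and}\quad
T_w^*-\sum_{|\beta|<j}(-i)^{|\beta|}T_{\p_\xi^\beta\p_x^\beta\bar w}
\]
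have orders $\nu+\nu'-j$ and $\nu-j$ respectively.
\item If $w\in\Gamma_1^{2\sigma}$ and $w\ge c|\xi|^{2\sigma}$ with $c>0$ fixed, then $\operatorname{Re}\langle T_wv,v\rangle\ge\frac c2\|v\|_\sigma^2-C\|v\|_{\sigma-1}^2$.
\end{enumerate}
\end{lem}

The second consists of a product estimate, Moser's estimate and the paralinearization theorem of Bony and Meyer; see \cite{Bony,Mey} and \cite[Chapter 3]{Tay}.

\begin{lem}\label{Lem:Para}
Let $\sigma>0$, let $Y(U,x,t)$ be smooth, and let $U=(U_j)$ be a real vector function on $\T^d$. Then
\begin{gather*}
\|fv-T_fv\|_\sigma\le C\|f\|_\sigma\|v\|_{L^\infty},\qquad
\|Y(U,\cdot,t)\|_\sigma\le C(\|U\|_{L^\infty})(1+\|U\|_\sigma),\\
\Big\|Y(U,\cdot,t)-\sum_jT_{\p_{U_j}Y(U,\cdot,t)}U_j\Big\|_{\sigma+2}\le C(\|U\|_{\mathcal C^\rho})(1+\|U\|_\sigma).
\end{gather*}
\end{lem}

Let $P_a:=\sum_{|\alpha|\le m}T_{a_\alpha}\p_x^\alpha$. By Lemma \ref{Lem:Para}, equation \eqref{Eq} can be written
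\begin{equation}\label{Paralin}
\p_tu=P_{a[u,t]}u+R(u,t),\qquad \|R(u,t)\|_{\sigma+2-m}\le C(\|u\|_s)(1+\|u\|_\sigma)\quad(\sigma\ge s).
\end{equation}
A solution bounded by $M$ in $H^s$ is Lipschitz in $H^{s-m}$ with constant $C_M$. By interpolation,
\begin{equation}\label{Holder}
\|u(t)-u(t')\|_{s-1}\le C_M|t-t'|^{1/m}.
\end{equation}
In particular $t\mapsto a[u(t),t]$ is continuous in $\mathcal C^1$ and bounded in $\mathcal C^2$.

\section{Preliminary lemmas}

The first lemma provides the gauge function. The field $V$ and the function $g_\sigma$ are invariant under $\theta\mapsto-\theta$, because $m$ is odd.

\begin{lem}\label{Lem:Gauge}
Let $a^0\in\mathcal C^2$ satisfy $\kappa_\sigma(a^0)>0$. There are $c,\delta>0$ and $\psi\in\mathcal C^\infty(\Sigma)$, even in $\theta$, such that
\begin{equation}\label{Subaction}
g_\sigma-V\psi\ge c\quad\text{on }\Sigma
\end{equation}
for every $a\in\mathcal C^2$ with $\|a-a^0\|_{\mathcal C^1}\le\delta$. For such $a$ we have $\kappa_\sigma(a)\ge c$.
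\end{lem}

\begin{proof}
First take $a=a^0$. Let $\bar g_L:=L^{-1}\int_0^Lg_\sigma\circ\Phi_\tau\,d\tau$. Suppose that for each $L>0$ there is $z_L$ with $\bar g_L(z_L)\le0$. Any weak limit point, as $L\to\infty$, of the time averages of the Dirac masses at $\Phi_\tau z_L$, $0\le\tau\le L$, is then an invariant probability measure with $\int g_\sigma\,d\mu\le0$. This is impossible, so $\bar g_L>0$ on $\Sigma$ for some $L$.

The function
\[
\psi_0:=-\int_0^L\Big(1-\frac\tau L\Big)\,g_\sigma\circ\Phi_\tau\,d\tau
\]
is even and of class $\mathcal C^1$. An integration by parts gives $g_\sigma-V\psi_0=\bar g_L$. We take for $\psi$ a smooth even function close to $\psi_0$ in $\mathcal C^1$. The strict inequality persists for nearby $a$, since $V$ and $g_\sigma$ involve only one derivative of $a$. The last claim follows because $\int V\psi\,d\mu=0$ for invariant $\mu$.
\end{proof}

The second lemma is used in both directions of the criterion.

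\begin{lem}\label{Lem:Comm}
Let $\|a\|_{\mathcal C^2}\le K$ and $w\in\Gamma_\infty^\nu$. Then
\[
T_wP_a+P_a^*T_w=T_{H_pw-2bw}+E,
\]
where $E$ has order $\nu+m-2$, with bounds that depend only on $K$ and on seminorms of $w$.
\end{lem}

\begin{proof}
We apply Lemma \ref{Lem:Calc}(2) with $j=2$ to the terms of order $m$, and with $j=1$ to the terms of order $m-1$. Modulo operators of order $m-2$,
\[
P_a\equiv T_{-ip-q},\qquad P_a^*\equiv T_{ip+\sum_j\p_{x_j}\p_{\xi_j}p-q}=T_{ip+q-2b}.
\]
Modulo operators of order $\nu+m-2$, the symbols of $T_wP_a$ and $P_a^*T_w$ are therefore
\[
-ipw-\p_\xi w\cdot\p_xp-qw\qquad\text{and}\qquad ipw+\p_\xi p\cdot\p_xw+(q-2b)w .
\]
Their sum is $H_pw-2bw$.
\end{proof}

\section{Gauged energy}

\begin{prop}\label{Prop:Energy}
Let $a^0$, $\sigma$ and $\delta$ be as in Lemma \ref{Lem:Gauge}. There are $c_0>0$ and a real symmetric operator $A$ of order $2\sigma$, injective on distributions, such that $\langle Av,v\rangle$ is comparable to $\|v\|_\sigma^2$ and the following holds. If
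\begin{equation}\label{Near}
\|a-a^0\|_{\mathcal C^1}\le\delta\quad\text{and}\quad\|a\|_{\mathcal C^2}\le K,
\end{equation}
then every real $v\in\mathcal C^\infty$ satisfies
\begin{equation}\label{Coercive}
2\langle AP_av,v\rangle\le-c_0\|v\|_{\sigma+r}^2+C_K\|v\|_\sigma^2 .
\end{equation}
The operator $A$ and the constant $c_0$ do not depend on $a$ or $K$.
\end{prop}

\begin{proof}
With $\psi$ from Lemma \ref{Lem:Gauge}, let
\[
w:=e^{2\psi(x,\xi/|\xi|)}|\xi|^{2\sigma},\qquad A:=\tfrac12(T_w+T_w^*)+C_0\langle D\rangle^{2\sigma-2}.
\]
The operator $A$ is real because $w$ is real and even in $\xi$. By Lemma \ref{Lem:Calc}(3), $\langle Av,v\rangle$ is comparable to $\|v\|_\sigma^2$ if $C_0$ is large. Since $A$ is an elliptic pseudodifferential operator, a distribution in its kernel is smooth, and hence zero.

By homogeneity and \eqref{Subaction},
\[
2bw-H_pw=2w\,|\xi|^{2r}\,(g_\sigma-V\psi)(x,\xi/|\xi|)\ge c'|\xi|^{2\sigma+2r},
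\]
with $c'>0$ independent of $K$. The seminorms of this symbol in $\Gamma_1^{2\sigma+2r}$ are controlled by $K$. We apply Lemma \ref{Lem:Comm} to $w$ and to $\langle\xi\rangle^{2\sigma-2}$, and then Lemma \ref{Lem:Calc}(3). This gives
\[
2\langle AP_av,v\rangle\le-\tfrac{c'}2\|v\|_{\sigma+r}^2+C_K\|v\|_{\sigma+r-1/2}^2 .
\]
Interpolating the last norm between $H^\sigma$ and $H^{\sigma+r}$ yields \eqref{Coercive}.
\end{proof}

\section{Gauged energy estimates}

\subsection{General estimates}
Let $J_\epsilon:=\zeta(\epsilon D)$, where $\zeta\in\mathcal C_c^\infty$ is real, even, and equal to $1$ near $0$.

\begin{prop}\label{Prop:Lin}
Let $a^0$, $\sigma$ and $\delta$ be as in Lemma \ref{Lem:Gauge}. Let $I=[t_0,t_1]$, and let $a\in\mathcal C(I,\mathcal C^1)$ satisfy \eqref{Near} at all times. For $v_0\in H^\sigma$ and $f\in L^2(I,H^{\sigma-r})$, the problem
\[
\p_tv=P_av+f,\qquad v(t_0)=v_0
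\]
has exactly one solution in $L^2(I,H^{\sigma+r})$. It belongs to $X^\sigma(I)$, and
\begin{equation}\label{LinEst}
\|v\|_{X^\sigma(I)}^2\le C_1e^{C_K|I|}\big(\|v_0\|_\sigma^2+\|f\|_{L^2H^{\sigma-r}}^2\big),
\end{equation}
with $C_1$ independent of $K$.
\end{prop}

\begin{proof}
If $v$ is smooth in $x$, then \eqref{Coercive} gives
\[
\frac d{dt}\langle Av,v\rangle+\frac{c_0}2\|v\|_{\sigma+r}^2\le C_K\|v\|_\sigma^2+C\|f\|_{\sigma-r}^2 ,
\]
and \eqref{LinEst} follows from Gronwall's inequality.

Now let $v\in L^2H^{\sigma+r}$ be any solution. By Lemma \ref{Lem:Calc}(2), the commutators $[J_\epsilon,P_a]$ have order $2r$, uniformly in $\epsilon$ and $t$. They tend to zero on smooth functions. By density and dominated convergence,
\begin{equation}\label{Friedrichs}
[J_\epsilon,P_a]v\to0\quad\text{in }L^2(I,H^{\sigma-r}).
\end{equation}
The function $J_\epsilon v$ solves the problem with data $J_\epsilon v_0$ and $J_\epsilon f+[J_\epsilon,P_a]v$. By the smooth case, $(J_\epsilon v)$ is Cauchy in $X^\sigma(I)$. Hence $v\in X^\sigma(I)$ and \eqref{LinEst} holds. Uniqueness follows.

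For existence, let $E_n$ be the space of real trigonometric polynomials of degree at most $n$. Define $v_n:I\to E_n$ by the linear system of ordinary differential equations
\[
\langle A(\p_tv_n-P_av_n-f),z\rangle=0,\qquad\langle A(v_n(t_0)-v_0),z\rangle=0\qquad(z\in E_n).
\]
Taking $z=v_n$, we see as above that $(v_n)$ is bounded in $L^2H^{\sigma+r}$. A weak limit point $v$ satisfies $A\big(v(t)-v_0-\int_{t_0}^t(P_av+f)\,dt'\big)=0$ for almost every $t$. Since $A$ is injective, $v$ is a solution.
\end{proof}

\subsection{Gain of regularity}

\begin{prop}\label{Prop:Gain}
Let $s-r\le\sigma_0<\sigma_1$, and let $u\in L^2(I,H^{\sigma_0+r})$ be a solution on $I$. Let $t_0\in I$ satisfy $\kappa_{\sigma_j}(u(t_0),t_0)>0$ for $j=0,1$. If $t_0$ is the left endpoint of $I$, assume also that $u(t_0)\in H^{\sigma_1}$. Then $u\in X^{\sigma_1}(J)$ for some neighborhood $J$ of $t_0$ in $I$.
\end{prop}

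\begin{proof}
Let $a^0:=a[u(t_0),t_0]$. Divide $[\sigma_0,\sigma_1]$ into finitely many steps of length at most $1$. By concavity, $\kappa_\sigma(a^0)>0$ at every point of the subdivision. After shrinking $I$ around $t_0$, Proposition \ref{Prop:Lin} applies to $a=a[u(t),t]$ at each of these indices.

Let $\sigma<\sigma'$ be consecutive points, and assume that $u\in L^2(I,H^{\sigma+r})$. By \eqref{Paralin},
\[
R(u,t)\in L^2H^{\sigma+1-r}\subset L^2H^{\sigma'-r}.
\]
If $t_0$ is the left endpoint, let $t_1:=t_0$. Otherwise choose $t_1<t_0$ in $I$ with $u(t_1)\in H^{\sigma+r}$. In both cases $u(t_1)\in H^{\sigma'}$. Replace $I$ by $I\cap[t_1,\infty)$. The linear problem with datum $u(t_1)$ and forcing $R(u,t)$ has a solution in $X^{\sigma'}(I)$. By uniqueness at the index $\sigma$, this solution is $u$. We conclude by induction.
\end{proof}

\section{Gauged energy estimates for the difference of two solutions}\label{Sec:Diff}

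\begin{prop}\label{Prop:Diff}
Let $\phi\in H^s$ satisfy $\kappa_{s-1}(\phi)>0$, and let $\eta>0$ be small enough, depending on $\phi$. Let $u_1,u_2$ be solutions on $I=[t_0,t_1]\subset[0,\eta]$ with $\|u_j\|_{X^s(I)}\le M$ and $\|u_j(t)-\phi\|_{s-1}\le3\eta$ on $I$. Then
\[
\|u_1-u_2\|_{X^{s-1}(I)}\le C_M\|u_1(t_0)-u_2(t_0)\|_{s-1}.
\]
\end{prop}

\begin{proof}
The difference $v:=u_1-u_2$ solves
\[
\p_tv=\sum_\alpha a_\alpha\p_x^\alpha v=P_av+f,\qquad a:=\int_0^1a[u_2+\vartheta v,t]\,d\vartheta .
\]
For small $\eta$, the family $a$ satisfies \eqref{Near} with $a^0=a[\phi,0]$ at the index $s-1$. Since $(s-1-r)+m=s+r$, Lemma \ref{Lem:Para} gives
\[
\|f\|_{s-1-r}\le C\|a\|_{s-1-r}\|v\|_{\mathcal C^m}\le C_M\big(1+\|u_1\|_{s+r}+\|u_2\|_{s+r}\big)\|v\|_{s-1}.
\]
The factor in parentheses is bounded in $L^2(I)$. We apply \eqref{LinEst} on $[t_0,t]$ and use Gronwall's inequality.
\end{proof}

\section{Proof of Theorem \ref{Thm:Suff}}\label{Sec:Suff}

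Let $a^0:=a[\phi,0]$, and let $\delta$ be given by Lemma \ref{Lem:Gauge} at the index $s$. If $\kappa_{s-r}(\phi)>0$, then $\kappa_{s-1}(\phi)>0$ by concavity, and we take $\delta$ small enough for these two indices as well. Choose $\eta\in(0,1]$ so small that $\|a[\phi',t]-a^0\|_{\mathcal C^1}\le\delta$ whenever $\|\phi'-\phi\|_{s-1}\le3\eta$ and $0\le t\le\eta$. If $\kappa_{s-r}(\phi)>0$, we also require that Proposition \ref{Prop:Diff} apply. Let $\mathcal U$ be the ball of $H^s$ with center $\phi$ and radius $\eta$.

\smallskip
\emph{Local existence.} Fix $\tilde\phi\in\mathcal U$. We choose $M$ large, then $M'$ large, then $T\le\eta$ small, all independent of $\tilde\phi$. Let $\mathcal K$ be the set of $u\in\mathcal C([0,T],H^{s-1})$ such that
\[
u(0)=\tilde\phi,\qquad\|u\|_{L^\infty H^s}^2+\|u\|_{L^2H^{s+r}}^2\le M^2,\qquad\|\p_tu\|_{L^\infty H^{s-m}}\le M'.
\]
This set is convex and compact, and it contains $e^{-t\langle D\rangle^{2r}}\tilde\phi$. For $u\in\mathcal K$, interpolation and \eqref{Paralin} give
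\begin{gather*}
\|u(t)-\tilde\phi\|_{s-1}\le(M'T)^{1/m}(2M)^{1-1/m}\le\eta,\\
\|R(u,t)\|_{L^2H^{s-r}}\le C_M\big(T^{1/2}+\|u\|_{L^2H^{s+r-1}}\big)\le C_MT^{1/(2r)}.
\end{gather*}
So Proposition \ref{Prop:Lin} defines $\mathcal Tu:=v\in X^s([0,T])$ by
\[
\p_tv=P_{a[u,t]}v+R(u,t),\qquad v(0)=\tilde\phi .
\]
Since $C_1$ does not depend on $M$,
\[
\|v\|^2_{X^s}\le C_1e^{C_MT}\big((\|\phi\|_s+1)^2+C_MT^{1/r}\big)\le M^2 .
\]
The equation then gives $\|\p_tv\|_{s-m}\le C_M\le M'$. Thus $\mathcal T$ maps $\mathcal K$ into itself.

If $u_n\to u$ in $\mathcal K$, then $a[u_n,t]\to a[u,t]$ in $\mathcal C^1$ and $R(u_n,t)\to R(u,t)$ in $L^2$, uniformly in $t$. Every limit point of $\mathcal Tu_n$ in $\mathcal K$ solves the linear problem that defines $\mathcal Tu$, and so equals $\mathcal Tu$. Hence $\mathcal T$ is continuous. By Schauder's theorem it has a fixed point, which is a solution in $X^s([0,T])$. Lemma \ref{Lem:Gauge} shows that $\kappa_s(u(t),t)>0$.

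\smallskip
\emph{Parabolic smoothing.} Apply Proposition \ref{Prop:Gain} with $\sigma_0=s$ and $\sigma_1=\sigma$. If this can be done for all $\sigma$ and $t_0$, then $u\in\mathcal C((0,T],H^\sigma)$ for all $\sigma$. The equation then gives smoothness in $t$.

\smallskip
\emph{Uniqueness.} Let $\tilde u$ be a solution on $[0,T']$ with the same datum, and let $[0,t_0]$ be the largest interval on which $\tilde u=u$. Suppose that $t_0<T'$. Both $\kappa_{s-r}$ and $\kappa_s$ are positive at $(u(t_0),t_0)$. Proposition \ref{Prop:Gain} on $[t_0,T']$, with $\sigma_0=s-r$ and $\sigma_1=s$, shows that $\tilde u\in X^s([t_0,t_1])$ for some $t_1>t_0$. By \eqref{Holder} we may assume that $\|\tilde u(t)-\phi\|_{s-1}\le3\eta$ there. Proposition \ref{Prop:Diff} gives $\tilde u=u$ on $[t_0,t_1]$, a contradiction.

\smallskip
\emph{Continuous dependence.} Let $u_n(0)\to u(0)$ in $\mathcal U$. By Proposition \ref{Prop:Diff}, $u_n\to u$ in $X^{s-1}$. Let $P_n,R_n$ and $P,R$ be the terms of \eqref{Paralin} for $u_n$ and for $u$. The sequence $R_n$ is bounded in $L^2H^{s+1-r}$ and tends to $R$ in $L^\infty L^2$. Hence it tends to $R$ in $L^2H^{s-r}$. We have
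\[
(\p_t-P_n)(u_n-J_\epsilon u)=R_n-J_\epsilon R-[J_\epsilon,P]u+(P_n-P)J_\epsilon u .
\]
For fixed $\epsilon$ the last term tends to zero in $L^2H^{s-r}$. By \eqref{LinEst},
\[
\limsup_{n\to\infty}\|u_n-J_\epsilon u\|_{X^s}\le C\Big(\|(1-J_\epsilon)u(0)\|_s+\big\|(1-J_\epsilon)R-[J_\epsilon,P]u\big\|_{L^2H^{s-r}}\Big).
\]
As $\epsilon\to0$, the right-hand side tends to zero by \eqref{Friedrichs}, and $J_\epsilon u\to u$ in $X^s$. Therefore $u_n\to u$ in $X^s$. \qed

\section{Proof of Theorem \ref{Thm:Nec}}

The proof rests on the following lemma, in which $g_s$ and $\Phi_\tau$ are those of $a[\phi,0]$.

\begin{lem}\label{Lem:Packet}
Assume that every datum at distance less than $2\eta$ from $\phi$ in $H^s$ has a solution on $[0,T]$ with $\|u\|_{L^\infty H^s}\le M$. Then for all $z\in\Sigma$ and $\tau\ge0$,
\[
G(\tau,z):=\exp\Big(-2\int_0^\tau g_s(\Phi_{\tau'}z)\,d\tau'\Big)\le\frac{4M^2}{\eta^2}.
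\]
If these solutions also satisfy $\|u\|_{L^2H^{s+r}}\le M$, then $\int_0^\infty G(\tau,z)\,d\tau\le4M^2/\eta^2$ for all $z$.
\end{lem}

The lemma is proved in Section \ref{Sec:Packet}. Let $\mu$ attain the minimum in \eqref{Kappa}. By invariance and Jensen's inequality,
\[
e^{-2\kappa_s(\phi)\tau}\le\int_\Sigma G(\tau,z)\,d\mu(z).
\]
Under the first hypothesis of the lemma, the right-hand side is bounded on $[0,\infty)$, so $\kappa_s(\phi)\ge0$. Under the second it is integrable, so $\kappa_s(\phi)>0$. This proves (1).

Let $\mathcal S_n\subset H^s$ be the set of data that have a solution on $[0,1/n]$ with $\|u\|_{L^\infty H^s}\le n$. Define $\mathcal S_n'$ by requiring also that $\|u\|_{L^2H^{s+r}}\le n$. These sets are closed. Indeed, by \eqref{Holder} and the Arzel\`a--Ascoli theorem, a sequence of such solutions has a subsequence that converges in $\mathcal C([0,1/n],H^{s-1})$, and the limit is a solution with the same bounds.

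The union $\mathcal N$ of the boundaries of all the sets $\mathcal S_n$ and $\mathcal S_n'$ is therefore meagre. If $\phi\notin\mathcal N$ has a solution, it is an interior point of some $\mathcal S_n$, and (1) gives $\kappa_s(\phi)\ge0$. If it has a solution in $X^s$, it is an interior point of some $\mathcal S_n'$, and $\kappa_s(\phi)>0$. Together with Theorem \ref{Thm:Suff}, this proves (2). \qed

\section{Proof of Corollary \ref{Cor}}

(1) Suppose that $u$ is a solution on $[-T,0]$. Proposition \ref{Prop:Gain} with $t_0=0$, $\sigma_0=s-r$ and $\sigma_1=\sigma$ gives $\phi\in H^\sigma$, a contradiction.

(2) Here $a_3=2\phi$ and $a_2=6\phi'$. If $\phi$ has zeros, \eqref{Degenerate} gives
\[
\kappa_s(\phi)=(2s+3)\min\{\phi'(x):\ \phi(x)=0\}.
\]
The data with a multiple zero form a closed set, which has empty interior by Sard's theorem. Any other periodic function with a zero has one at which $\phi'<0$. So Theorem \ref{Thm:Nec}(2) excludes solutions for all vanishing data outside a meagre set. Data without zeros have solutions by the second theorem of \cite{Roy}, since the equation is of non-parabolic resonance type in the terminology of that paper. \qed

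\section{Proof of Theorem \ref{Thm:Disp}}\label{Sec:Disp}

\subsection{Moving characteristic cone}
By the implicit function theorem, the density of rational directions and homogeneity, there are $c'$ arbitrarily close to $c$ and $k\in\Z^d\setminus\{0\}$ with $p_{c'}(k)=0\ne\p_cp_{c'}(k)$. Let $\phi:=c'+\epsilon\cos(nk\cdot x)$, where $n\geq1$ is an integer. The symbol $p$ of $\phi$ has the form $\tilde p(k\cdot x,\xi)$. Taylor's formula gives
\[
\tilde p(y,k)=\epsilon\operatorname{Re}\big(L(n)e^{iny}\big)+O(\epsilon^2)\quad\text{in }\mathcal C^1(\T),
\]
where $L$ is a polynomial with $L(0)=\p_cp_{c'}(k)\ne0$. Fix $n$ with $L(n)\ne0$, and take $\epsilon>0$ small. Then $\tilde p(\cdot,k)$ has simple zeros with slopes of both signs.

Let $\theta_0:=k/|k|$, and choose a zero $y_0$ with $\ell:=-|k|\,\p_y\tilde p(y_0,\theta_0)>0$. In the variables $(y,\theta)=(k\cdot x,\theta)$, the flow \eqref{Flow} reads
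\[
\dot y=k\cdot\p_\xi\tilde p(y,\theta),\qquad\dot\theta=-\p_y\tilde p(y,\theta)\,\big(k-(k\cdot\theta)\theta\big).
\]
By Euler's identity, $k\cdot\p_\xi\tilde p(y,\theta_0)=m|k|\,\tilde p(y,\theta_0)$. So $(y_0,\theta_0)$ is an equilibrium. Its linearization is triangular, with eigenvalues $-m\ell$ and $-\ell$, and $\theta\cdot\p_xp=-\ell$ at this point.

Take a small sublevel set of a quadratic Lyapunov function, and let $\Omega\subset\Sigma$ be its preimage. The field $V$ points strictly inward along $\p\Omega$, and $\theta\cdot\p_xp<-\ell/2$ on the compact set $\Omega$. Both properties, and a bound $|b|\le C$ on $\Sigma$, persist for all data in a $\mathcal C^{m+2}$-neighborhood $\mathcal O$ of $\phi$. For such data $\Omega$ is forward invariant, so it carries an invariant probability measure. Hence $\kappa_s\le C-s\ell/2$ on $\mathcal O$, and this is negative for large $s$. A zero with the opposite slope gives the same conclusion for the time-reversed equation. It remains to apply Theorem \ref{Thm:Nec}(2) in both directions. \qed

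\subsection{Classification of semilinear equations}
Assume \eqref{Form}. Let $\Theta''=\lambda\Theta'$ with $\Theta'>0$. Since
\[
p(\p_x)\Theta(u)=\Theta'(u)\,p(\p_x)u+\Theta''(u)\sum_j\p_{x_j}u\,(\p_{\xi_j}p)(\p_x)u+\Theta'''(u)\,p(\nabla u),
\]
the equation is equivalent to $\p_tv=p(\p_x)v+N_1(v,\nabla v)$ for $v=\Theta(u)$. The operator $p(\p_x)$ is skew-adjoint on $H^s$. The paralinearization of $N_1$ is skew-adjoint up to an operator of order $0$. So $|\frac d{dt}\|v\|_s^2|\le C(\|v\|_s)$ as long as $v$ takes values in a fixed compact subset of $\Theta(\R)$. The same bound holds for the Fourier--Galerkin approximations. A compactness argument gives a solution in both directions of time.

Conversely, assume that every datum has a solution on some interval $[-T,T]$.

\smallskip
\emph{Step 1: the cubic form.} The Hessian $p''(\xi)[\eta,\zeta]$ is a symmetric trilinear form in $(\xi,\eta,\zeta)$, and
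\[
p''(\xi)[\eta,\eta]=2\,\xi\cdot\nabla p(\eta),\qquad p''(\xi)\xi=2\nabla p(\xi),\qquad p''(\xi)[\xi,\xi]=6p(\xi).
\]
Let $p''(\xi)$ have the largest possible rank, and suppose that its kernel contains some $\eta\ne0$. Choose $\zeta$ with $\zeta\cdot\nabla p(\eta)\ne0$. On the sum of $\R\eta$ and the range of $p''(\xi)$, the form $p''(\xi+t\zeta)$ has determinant $Ct+O(t^2)$ with $C\ne0$. This contradicts the choice of $\xi$. So $p''$ is invertible on a dense open set. In particular, $\mathcal D:=\{\xi\neq0:\nabla p(\xi)\in\Q^d\}$ is dense.

Since $p$ is odd and $d\ge2$, there is $\xi\ne0$ with $p(\xi)=0$. It is a null vector of $p''(\xi)$ that is not in the kernel, so $p''(\xi)$ is indefinite. Hence there is a nonempty open set $\mathcal W$ on which $p\ne0$ and $p''$ is invertible and indefinite. We shall use the elementary fact that a quadratic form vanishing on the null cone of an invertible indefinite form is a multiple of that form.

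\smallskip
\emph{Step 2: averages along closed lines.} Write $N=N(u,\zeta,S)$, with $S$ a symmetric matrix. Let $Q(u,\zeta,S;\xi):=\p_SN[\xi\otimes\xi]$. Then $g_s=Q(\phi,\nabla\phi,\nabla^2\phi;\theta)$. The flow is $\dot x=\nabla p(\theta)$, $\dot\theta=0$, and it does not depend on $\phi$. Condition \eqref{TwoSided} holds for a dense set of data, and so by continuity for all data. For $\xi\in\mathcal D$ and $e:=\nabla p(\xi)$, the line $\tau\mapsto\tau e$ is closed in $\T^d$. Therefore
\begin{equation}\label{Null}
\oint Q(\phi,\nabla\phi,\nabla^2\phi;\xi)(\tau e)\,d\tau=0\quad\text{for all }\phi\in\mathcal C^\infty(\T^d).
\end{equation}
Below, $\chi$ is any test function supported in a ball about $0$ so small that it meets the line in one segment.

\smallskip
\emph{Step 3: $N$ is affine in $S$.} Let $\eta\cdot e=0$. Adding a multiple of $\chi(x)(\eta\cdot x)^2$ to $\phi$ leaves $\phi$ and $\nabla\phi$ unchanged on the line, and changes $\nabla^2\phi$ there by a multiple of $\chi\,\eta\otimes\eta$. Differentiating \eqref{Null}, we find that at every point $(u,\zeta,S)$
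\[
B(\xi,\eta):=\p_S^2N[\xi\otimes\xi,\eta\otimes\eta]=0\quad\text{whenever }\eta\cdot\nabla p(\xi)=0 .
\]
Since $\nabla p\neq0$ away from the origin, this extends by continuity from $\mathcal D$ to all $\xi$. By the symmetry of $B$, we also have $B(\xi,\eta)=0$ whenever $p''(\xi)[\eta,\eta]=0$.

Let $\xi\in\mathcal W$. The second property shows that $B(\xi,\cdot)$ is a multiple of $p''(\xi)$. The first says that it vanishes on the $p''(\xi)$-orthogonal complement of $\xi$. This hyperplane has dimension $d-1\ge1$, and $p''(\xi)$ is non-degenerate on it because $p(\xi)\ne0$. So $B(\xi,\cdot)=0$ for $\xi\in\mathcal W$, and the polynomial $B$ vanishes identically. The matrices $\xi\otimes\xi$ span the symmetric matrices, so $\p_S^2N=0$. Thus $Q=Q(u,\zeta;\xi)$.

\smallskip
\emph{Step 4: the form of $Q$.} Let $\xi\in\mathcal D$. The variations $\chi(x)\,\eta\cdot x$ with $\eta\cdot e=0$ show that $Q=Z(u,\zeta\cdot e)$ for some smooth $Z$. Then \eqref{Null} says that $\oint Z(y,y')\,d\tau=0$ for every smooth function $y$ on the closed line. Constant functions give $Z(y,0)=0$. The Euler--Lagrange expression of $Z$ vanishes identically, and its coefficient of $y''$ gives $\p_{y'}^2Z=0$. Therefore
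\[
Q(u,\zeta;\xi)=\lambda(u,\xi)\,\zeta\cdot\nabla p(\xi),\qquad\lambda(u,\xi):=\frac{Q(u,\nabla p(\xi);\xi)}{|\nabla p(\xi)|^2}.
\]
By continuity this holds for all $\xi\ne0$. Fix $\zeta\in\mathcal W$. The quadratic form $Q(u,\zeta;\cdot)$ vanishes on the null cone of $p''(\zeta)$, so it is a multiple of $p''(\zeta)$. Hence $\lambda$ does not depend on $\xi$. This is \eqref{Form}. \qed

\section{Proof of Lemma \ref{Lem:Packet}}\label{Sec:Packet}

We use the existence theorem for semiclassical measures \cite[Chapter 5]{Zwo}. If $\|U_h\|_{L^2}\le M$, then along a subsequence $\langle w(x,hD)U_h,U_h\rangle$ converges, for all $w\in\mathcal C_c^\infty$, to the integral of $w$ against a positive measure of mass at most $M^2$.

Let $z=(x_0,\xi_0)$ with $|\xi_0|=1$. Take $\chi\in\mathcal C_c^\infty(\R^d)$ with $\|\chi\|_{L^2}=1$. For small $h>0$ regard
\[
e_h(x):=h^{-d/4}\chi\big(h^{-1/2}(x-x_0)\big)e^{i\xi_0\cdot x/h}
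\]
as a function on $\T^d$. The semiclassical measure of this coherent state is the Dirac mass at $z$, and $\|h^\sigma e_h\|_\sigma\to1$ for $\sigma\ge0$. For small $h$, let $u_h$ be a solution given by the hypothesis for the datum $\phi+\eta h^s\operatorname{Re}e_h$.

We use the fast time $\varsigma:=h^{-2r}t$. By \eqref{Holder}, $u_h(h^{2r}\varsigma)\to\phi$ in $H^{s-1}$, uniformly for bounded $\varsigma$. Hence, with the same uniformity,
\begin{equation}\label{Frozen}
a[u_h(h^{2r}\varsigma),h^{2r}\varsigma]\to a[\phi,0]\quad\text{in }\mathcal C^1 .
\end{equation}
In this section $p$ and $b$ are the symbols of $a[\phi,0]$.

\smallskip
\emph{Step 1: evolution of observables.} Let $\Omega:=\T^d\times(\R^d\setminus\{0\})$. For $w\in\mathcal C_c^\infty(\Omega)$ put $w_h(x,\xi):=w(x,h\xi)$ and
\[
I_h(w,\varsigma):=h^{-2s}\langle T_{w_h}u_h,u_h\rangle\big|_{t=h^{2r}\varsigma}.
\]
For every $\nu\in\R$ the family $h^{-\nu}w_h$ is bounded in $\Gamma_\infty^\nu$. Taking $\nu=2s$, we see that $I_h$ is bounded. By Lemma \ref{Lem:Calc}(1), this bound involves no $x$-derivative of $w$. So $I_h$ is also defined and bounded on compactly supported symbols whose $\xi$-derivatives are merely continuous.

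Now let $\nu:=2s-m+2$, so that $h^{2r-2s}w_h=h\cdot h^{-\nu}w_h$. We differentiate $I_h$ using \eqref{Paralin} and Lemma \ref{Lem:Comm}. The remainder $E$ attached to $h^{-\nu}w_h$ has order $2s$, so it contributes $O(h)$. The terms containing $R(u_h,t)$ also contribute $O(h)$, because $R(u_h,t)$ is bounded in $H^{s+2-m}=H^{\nu-s}$. In the main term, \eqref{Frozen} and Lemma \ref{Lem:Calc}(1) allow us to replace the coefficients by $a[\phi,0]$ with an error $o(1)$. By homogeneity, $h^{2r}(H_pw_h-2bw_h)=(H_pw-2bw)_h$. Therefore, uniformly for bounded $\varsigma$,
\begin{equation}\label{Observable}
\frac d{d\varsigma}I_h(w,\varsigma)=I_h(H_pw-2bw,\varsigma)+o(1).
\end{equation}

\smallskip
\emph{Step 2: the limit measures.} By \eqref{Observable}, the Arzel\`a--Ascoli theorem and a diagonal argument, there is a sequence $h\to0$ along which $I_h(w,\cdot)$ converges locally uniformly for every $w$. By Lemma \ref{Lem:Calc},
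\[
I_h(w,\varsigma)=\big\langle(|\xi|^{-2s}w)(x,hD)U_h,U_h\big\rangle+O(h),\qquad U_h:=|D|^su_h(h^{2r}\varsigma).
\]
So the limit is $\int w\,d\fm_\varsigma$, where $\fm_\varsigma$ is a positive measure on $\Omega$ with
\begin{equation}\label{Mass}
\int_\Omega|\xi|^{2s}\,d\fm_\varsigma\le M^2 .
\end{equation}
Under the second hypothesis of the lemma we also have
\begin{equation}\label{Mass2}
\int_0^\infty\!\!\int_\Omega|\xi|^{2s+2r}\,d\fm_\varsigma\,d\varsigma\le M^2 .
\end{equation}
Indeed, if $0\le w(\xi)\le|\xi|^{2s+2r}$, then $\int_0^{\varsigma_1}I_h(w,\varsigma)\,d\varsigma\le\|u_h\|_{L^2H^{s+r}}^2$ for each $\varsigma_1$ and small $h$.

At $\varsigma=0$ the fixed function $|D|^s\phi\in L^2$ does not contribute, since its part at frequencies of size $1/h$ tends to zero in $L^2$. Hence $\fm_0$ consists of two atoms of mass $\eta^2/4$, at $(x_0,\xi_0)$ and $(x_0,-\xi_0)$.

\smallskip
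\emph{Step 3: transport.} The symbol $H_pw-2bw$ is a finite sum of products of a continuous function of $x$ and an element of $\mathcal C_c^\infty(\Omega)$. Approximating the first factors uniformly by smooth functions, we can pass to the limit in \eqref{Observable}. We obtain
\[
\int w(\varsigma_1)\,d\fm_{\varsigma_1}-\int w(0)\,d\fm_0=\int_0^{\varsigma_1}\!\!\int\big(\p_\varsigma w+H_pw-2bw\big)\,d\fm_\varsigma\,d\varsigma .
\]
This holds first for smooth $w$ independent of $\varsigma$, then for sums of products of such $w$ with smooth functions of $\varsigma$, and by density for all $w\in\mathcal C_c^1([0,\varsigma_1]\times\Omega)$.

The field $H_p$ and the function $b$ are of class $\mathcal C^1$. Let $\Psi_\varsigma$ be the local flow of $H_p$ on $\Omega$, and let $\varsigma_1$ be smaller than the lifespan of the orbit of $z$. For $w_0\in\mathcal C_c^1$ supported close enough to $z$, the formula
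\[
w(\varsigma,\Psi_\varsigma z'):=w_0(z')\exp\Big(2\int_0^\varsigma b(\Psi_{\varsigma'}z')\,d\varsigma'\Big)
\]
defines an admissible test function with $\p_\varsigma w+H_pw-2bw=0$. Letting $w_0$ decrease to the indicator function of $\{z\}$, we get
\begin{equation}\label{Atom}
\fm_{\varsigma_1}(\{\Psi_{\varsigma_1}z\})=\frac{\eta^2}4\exp\Big(-2\int_0^{\varsigma_1}b(\Psi_\varsigma z)\,d\varsigma\Big).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Write $\Phi_\tau z=(x(\tau),\theta(\tau))$ for $\tau\ge0$, and define
\[
\Lambda(\tau):=\exp\Big(-\int_0^\tau\theta\cdot\p_xp(x,\theta)\,d\tau'\Big),\qquad\varsigma(\tau):=\int_0^\tau\Lambda^{-2r}\,d\tau' .
\]
By \eqref{Flow} and homogeneity, the orbit of $z$ under $\Psi$ exists up to the time $\varsigma(\tau)$, and $\Psi_{\varsigma(\tau)}z=(x(\tau),\Lambda(\tau)\theta(\tau))$. Since $b$ is homogeneous of degree $2r$, \eqref{Atom} becomes
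\[
\Lambda(\tau)^{2s}\,\fm_{\varsigma(\tau)}(\{\Psi_{\varsigma(\tau)}z\})=\frac{\eta^2}4\,G(\tau,z).
\]
The first claim now follows from \eqref{Mass}. The second follows from \eqref{Mass2}, because $\Lambda^{2r}d\varsigma=d\tau$. \qed

\section{Appendix}

We give the two examples announced after Theorem \ref{Thm:Suff}. In both, $d=1$, $m=3$, $\beta>0$ is not an integer, and $L:=\sin x\,\p_x^3+a_2(x)\p_x^2$ with $a_2$ smooth. By \eqref{Degenerate},
\[
\kappa_\sigma=\min\big\{a_2(0)+\sigma-\tfrac32,\ a_2(\pi)-\sigma+\tfrac32\big\}.
\]

\emph{Smoothing stops where $\kappa_\sigma$ vanishes.} Let $a_2\equiv\beta>s$. Then $\kappa_\sigma=\beta+\frac32-\sigma$ for $\sigma\ge\frac32$. Take $U$ smooth away from $\pi$, with $U''=|\cot(x/2)|^\beta$ near $\pi$. Then $LU$ vanishes near $\pi$, so $LU\in\mathcal C^\infty$. All parts of Theorem \ref{Thm:Suff} apply to $\p_tu=Lu-LU$, and the unique solution with datum $U$ is $u\equiv U$. For $\sigma\geq s$ it belongs to $X^\sigma$ if and only if $\sigma+1<\beta+\frac52$, that is, if and only if $\kappa_\sigma>0$.

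\smallskip
\emph{Uniqueness can fail if $\kappa_{s-1}<0$.} Let $s-\frac52<\beta<s-\frac32$. Let $a_2=-\beta$ near $0$, and let $a_2(\pi)>s$. Then $\kappa_{s-1}<0<\kappa_s$. Take $U$ smooth away from $0$, with $U''=|\tan(x/2)|^\beta$ near $0$. Then $U\in H^s\setminus H^{s+1}$ and $LU\in\mathcal C^\infty$.

The operator $L-P_a$ is smoothing, so Propositions \ref{Prop:Energy} and \ref{Prop:Lin} hold for $L$ with the same proofs. Hence there is $v\in X^s([0,1])$ with
\[
\p_tv=Lv-U+t\,LU,\qquad v(0)=0 .
\]
The function $u:=tU+v$ lies in $\mathcal C([0,1],H^s)$ and solves $\p_tu=Lu$ with $u(0)=0$. It does not vanish identically on any interval $[0,T]$, because $tU\notin L^2([0,T],H^{s+1})$.

\end{document}
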